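\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textbf{The quadratic spectrum as a sharp threshold for the nonclassicality of nonlinear coherent states}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonlinear coherent states generate entanglement at a beam splitter, and numerical comparisons have suggested that the spectrum $e_n=n^2$ generates the most. We prove that, at every mean photon number, it uniquely maximises the linear entropy, up to scale, among all spectra for which $e_n/n$ is nondecreasing and $e_n/n^2$ is nonincreasing. The sharp bound on this class is $1-2\sqrt2/3$. Conversely, every other spectrum with $e_n/n^2$ nondecreasing does strictly better. For squeezed states we obtain the exact limit at large amplitude, and we explain why the order of the linear and quadratic models is reversed at small amplitude, which was an open problem.
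\end{abstract}

\section{Introduction}\label{sec1}

Coherent states go back to Schr\"odinger's wave packets \cite{Schrodinger}, and since the work of Glauber and Sudarshan \cite{Glauber,Sudarshan} a state of light has been called nonclassical when it is not a mixture of them. A beam splitter with one empty port produces entanglement only if the other port receives such a state \cite{Kim}. The output entanglement therefore serves as a measure of nonclassicality \cite{Asboth}. For the linear entropy, the balanced beam splitter is now known to be optimal for every pure input \cite{Lupu}, which leaves the question of how different inputs compare.

This question has been studied for many generalised and nonlinear coherent states \cite{Filho,Manko}, such as spin and $SU(1,1)$ states \cite{Markham,Gerry}, states of the Morse potential \cite{Morse} and states in noncommutative space \cite{DeyHussin}. The closest work to ours is that of Hertz, Dey, Hussin and Eleuch \cite{HDHE}. They evaluated truncated series for several linear plus quadratic spectra and concluded that the purely quadratic one is the most nonclassical. They left two problems open: whether this persists in other classes of models, and why quadratic squeezed states fall below ordinary ones at small amplitude, an effect also seen in \cite{Morse}. The later studies known to us, for instance \cite{Fernandez,Hoffmann}, again evaluate the entropy of individual models numerically. Here we prove the ordering observed in \cite{HDHE} for coherent states of every amplitude, and we answer both questions. Our main result, Theorem \ref{thm:main}, compares the quadratic model with two infinite dimensional classes of spectra at equal mean photon number.

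Sec.~\ref{sec2} introduces the states. In Sec.~\ref{sec3} we split the linear entropy into photon number sectors and compare spectra within a sector. Sec.~\ref{sec4} contains the results, first for coherent and then for squeezed states, and Sec.~\ref{sec5} concludes.

\section{Coherent and squeezed states for a general spectrum}\label{sec2}

By a spectrum we mean an unbounded sequence $0=e_0<e_1\le e_2\le\cdots$. We write $e_n=nf^2(n)$ with $f>0$, as well as $e_n!=e_1\cdots e_n$ and $f(n)!=f(1)\cdots f(n)$, empty products being $1$. The ladder operator $A=af(a^\dagger a)$ acts as $A|n\rangle=\sqrt{e_n}\,|n-1\rangle$. For $|\gamma|<1$, the squeezed state $|z,\gamma,f\rangle=\sum_nc_n|n\rangle$ is the normalised solution of $(A+\gamma A^\dagger)\psi=z\psi$, that is,
\begin{equation}\label{rec}
\sqrt{e_{n+1}}\,c_{n+1}=zc_n-\gamma\sqrt{e_n}\,c_{n-1},\qquad c_{-1}=0,\quad c_0>0 .
\end{equation}
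If $|\gamma|<\rho<1$, then $|c_{n+1}|\le\rho\max(|c_n|,|c_{n-1}|)$ for large $n$, locally uniformly in $z$. The coefficients thus decay exponentially, and the state depends continuously on $z$.

For $\gamma=0$ we obtain the nonlinear coherent state, whose photon distribution is
\begin{equation}\label{pn}
p_n=|c_n|^2=p_0\,\frac{|z|^{2n}}{e_n!}.
\end{equation}
Its mean $\bar n$ increases from $0$ to $\infty$ with $|z|$, the derivative with respect to $\ln|z|^2$ being the variance. Multiplying the spectrum by a constant merely rescales $z$. A comparison at equal $z$ therefore depends on the unit of energy of each model, whereas a comparison at equal $\bar n$ does not.

\section{Entanglement via photon number sectors}\label{sec3}

A balanced beam splitter maps $|n\rangle\otimes|0\rangle$, up to local phases, to $\sum_k\sqrt{b_n(k)}\,|k\rangle\otimes|n-k\rangle$, where $b_n(k)=2^{-n}\binom nk$. Let $\rho_a$ be the state of one output port. With $d_n=\sqrt{n!}\,c_n$, the linear entropy $S=1-\mathrm{Tr}\rho_a^2$ is given by
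\[
1-S=\sum_{q,s,m,n}\frac{d_{m+q}\,\overline{d_{m+s}}\,d_{n+s}\,\overline{d_{n+q}}}{2^{q+s+m+n}\,q!\,s!\,m!\,n!}.
\]
The series converges absolutely, as one sees by replacing $c_n$ with $|c_n|$. Fix $N=q+s+m+n$, $k=m+q$ and $l=m+s$. By Vandermonde's identity, the remaining sum of $1/(q!s!m!n!)$ equals $\binom Nk\binom Nl/N!$. Hence
\begin{equation}\label{purity}
1-S=\sum_{N=0}^\infty\Big|\sum_{k=0}^N\sqrt{b_N(k)}\,c_kc_{N-k}\Big|^2 .
\end{equation}
This is the Fock basis form of a known fact \cite{Lupu}: $1-S$ is the probability of an empty dark port when two copies of the input interfere.

For a coherent state, $c_kc_{N-k}$ is proportional to $\sqrt{b_N(k)}\,w(k)$ at fixed $N$, with $w(k)=[f(k)!f(N-k)!]^{-1}$. Let $\langle\cdot\rangle$ be the average with respect to $b_N$, and let $\chi_i$ be the indicator function of $i\le k\le N-i$. We set $\sigma_0=\sigma_1=0$ and, for $N\ge2$,
\begin{equation}
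\sigma_N=\frac{\langle w^2\rangle-\langle w\rangle^2}{\langle w^2\rangle},\qquad
\tau_N=\frac{\langle w^2\rangle-\langle w\rangle^2}{\langle w^2\chi_1\rangle}.
\end{equation}
These numbers do not depend on $z$, and (\ref{purity}) takes the two forms
\begin{equation}\label{sectors}
S=\sum_{j,k\ge0}\sigma_{j+k}\,p_jp_k=\sum_{j,k\ge1}\tau_{j+k}\,p_jp_k .
\end{equation}
The first will be used at equal $z$, and the second at equal $\bar n$.

\begin{lemma}\label{lem:comp}
If $f$ and $\tilde f/f$ are nondecreasing, then $\sigma_N\le\tilde\sigma_N$ and $\tau_N\le\tilde\tau_N$ for $N\ge2$. Both inequalities are strict when $\tilde f(N)/f(N)>\tilde f(1)/f(1)$.
\end{lemma}

\begin{proof}
We have $w(k)/w(k-1)=f(N-k+1)/f(k)$. Thus $w$ is symmetric and nondecreasing towards $k=N/2$. Likewise $\ln(\tilde w/w)=\mathrm{const}+\sum_{1\le i\le N/2}\xi_i\chi_i$ with $\xi_i\ge0$, and $\xi_1>0$ in the strict case. The constant plays no role. Along $w_t=w\exp(t\sum\xi_i\chi_i)$, $0\le t\le1$, put
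\[
g=1-\frac{\langle w_t\rangle}{w_t},\qquad g_i=\frac{\langle w_t^2g\chi_i\rangle}{\langle w_t^2\chi_i\rangle}.
\]
Differentiation gives
\[
\frac{d\sigma_N}{dt}=2\sum_i\xi_i\frac{\langle w_t^2\chi_i\rangle}{\langle w_t^2\rangle}(g_i-\sigma_N),\qquad
\frac{d\tau_N}{dt}=2\sum_i\xi_i\frac{\langle w_t^2\chi_i\rangle}{\langle w_t^2\chi_1\rangle}(g_i-\tau_N).
\]
Since $g$ is nondecreasing towards the centre, $g_i\ge g_1$. The variance of $w_t$ equals $\langle w_t^2g\rangle$, and $g(0)=g(N)\le0$. Therefore $g_1\ge\tau_N\ge\sigma_N$. If $\xi_1>0$ and $t>0$, then $g(0)<0$ and $g_1>\tau_N$.
\end{proof}

\section{Comparison of the models}\label{sec4}

A star will mark quantities of the quadratic model $e_n=n^2$, and we put
\[
S_\infty=1-\frac{2\sqrt2}{3}=0.05719\ldots
\]

\subsection{Ordering of linear plus quadratic spectra}\label{sec41}

We begin with the family of \cite{HDHE}, written as $e_n=Bn(n+\lambda)$ with $B>0$ and $\lambda\ge0$. Its coherent states are those of Barut and Girardello \cite{Barut,Brif}.

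\begin{theorem}\label{thm:family}
For these spectra, $\sigma_N$ increases strictly to $S_\infty$ for $N\ge1$. For $z\ne0$, the entropy of the coherent state is strictly decreasing in $\lambda$ and strictly increasing in $|z|$. Its supremum over $z$ is $S_\infty$.
\end{theorem}

\begin{proof}
We may take $B=1$. Put $v_n=(n!\,e_n!)^{-1/2}$ and $\beta_N=1-\sigma_N$. Then $\beta_N=N!\,U_N^2/(2^NZ_N)$, where
\[
U_N=\sum_{k=0}^Nv_kv_{N-k},\qquad
Z_N=\sum_{k=0}^N\frac1{e_k!\,e_{N-k}!}=\frac{(N+2\lambda+1)_N}{N!\,(1+\lambda)_N^2}.
\]
The last equality is the Chu--Vandermonde identity, $(\cdot)_N$ being the rising factorial. Clearly $\sigma_2>0=\sigma_1$, so let $N\ge3$ and define
\[
\epsilon=\frac1N,\quad u=\frac N{N+2\lambda},\quad x=\frac{\epsilon u}{1+u},\quad s=\frac{2k-N}N,\quad \ell(s)=(1+s)\sqrt{1+us}.
\]
With $v_{-1}=0$ we have $v_{k-1}=\Lambda\ell(s)v_k$, where $\Lambda^2=N^2(N+2\lambda)/8$. Let $\E$ be the average over $k$ with weights $v_kv_{N-k}/U_N$. Shifting $k$ by one gives $\Lambda\E[\ell]=U_{N-1}/U_N$, and hence
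\begin{equation}\label{ratio}
\frac{\beta_N}{\beta_{N-1}}=\frac{r^2}{1-x},\qquad r=\frac1{\E[\ell]}.
\end{equation}
The same shift, with the symmetry of the weights at level $N-1$, gives identities of the type used in Stein's method \cite{Stein}:
\begin{equation}\label{stein}
\E\big[\ell(s)(s-\epsilon)^j\big]=0,\qquad j=1,3,5,\ldots
\end{equation}

Let $C$ and $D$ be the even and odd parts of $\ell$. For $n\ge2$, the coefficient of $s^n$ in $\ell$ is $\binom{1/2}{n}u^n+\binom{1/2}{n-1}u^{n-1}$, which has the sign $(-1)^n$. Also $D(1)>0$. Expanding $s/D$ as a geometric series, we see that
\[
P(y)=\frac{sC}{D}=\sum_iP_iy^i,\qquad Q(y)=\frac{C-1}{sD}=\sum_iQ_iy^i,\qquad y=s^2,
\]
have nonnegative coefficients and converge on $[0,1]$. The first coefficients are
\[
P_0=\frac2{2+u},\quad Q_0=\frac{u(4-u)}{4(2+u)},\quad
Q_1=P_0u^3\Big[\frac{8-5u}{128}+\frac{(4-u)(2-u)}{64(2+u)}\Big]\ge\frac{5P_0u^3}{128}.
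\]
Since $sD\ge0$, we may introduce the average $\nu[h]=\E[sD\,h(y)]/\E[sD]$ and its moments $\mu_i=\nu[y^i]$. Odd functions of $s$ have zero mean under $\E$, so (\ref{stein}) with $j=1$ reads $\E[sD]=\epsilon\E[C]$. Together with $j=3$, this yields
\begin{equation}\label{basic}
1-r=\epsilon\,\nu[Q],\qquad \mu_1=3\epsilon\,\nu[P]-2\epsilon^2 .
\end{equation}
As $2\epsilon\le2/3\le P_0$, we have $\mu_1\ge2\epsilon P_0$. With $t=(1+u)/(2+u)$, it follows that
\[
1-r\ge\epsilon Q_0+2\epsilon^2P_0Q_1\ge\frac x2+x^2\Big[\frac N4(1-u)t+\frac5{16}ut^2\Big].
\]
Now $N\ge3$, $t\ge\frac12$ and $t^2\ge\frac49-\frac29(1-u)$, so the bracket is at least $\frac{11}{36}(1-u)+\frac5{36}u\ge\frac5{36}$. On the other hand, $0<x\le\frac16$ implies $1+\sqrt{1-x}>1.9$, and so
\[
1-\sqrt{1-x}=\frac x2+\frac{x^2}{2(1+\sqrt{1-x})^2}<\frac x2+\frac5{36}x^2 .
\]
Thus $r<\sqrt{1-x}$, and $\sigma_N>\sigma_{N-1}$ by (\ref{ratio}).

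According to (\ref{sectors}), $S$ is the mean of $\sigma_N$, where $N$ is the sum of two independent photon numbers. The law of $N$ is proportional to $|z|^{2N}Z_N$, so that $dS/d\ln|z|^2=\mathrm{Cov}(N,\sigma_N)>0$. Lowering $\lambda$ raises every ratio $p_n/p_{n-1}$, which makes $N$ stochastically larger. By Lemma \ref{lem:comp} it also strictly raises $\sigma_N$ for $N\ge2$, and therefore it raises $S$. Finally, $S\to\lim_N\sigma_N$ as $|z|\to\infty$. This limit is $S_\infty$ by Theorem \ref{thm:large} below, whose proof does not use the present theorem.
\end{proof}

\subsection{Quadratic versus general spectrum}\label{sec42}

At equal $\bar n$ there are two competing effects. A steeper spectrum gives more entropy in each sector, but it also narrows the photon distribution, which depletes the sectors with large $N$. To control the second effect we need a concavity property of the quadratic model. We write $\Delta^2\tau_N=\tau_{N+1}-2\tau_N+\tau_{N-1}$.

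\begin{lemma}\label{lem:conc}
We have $\Delta^2\tau^*_N<0$ for $N\ge4$, and $\Delta^2\tau_3^*<0.0004$. Moreover, $\tau^*_{N+1}-2\tau_N^*<-0.04$ for $N\ge2$.
\end{lemma}

\begin{proof}
For $f(n)=\sqrt n$, the definitions give
\begin{equation}\label{tau}
\sigma_N^*=1-\frac{\Sigma_N^2}{2^N\binom{2N}N},\quad
\tau_N^*=\sigma_N^*+\frac{2\sigma_N^*}{J_N},\quad
\Sigma_N=\sum_{k=0}^N\binom Nk^{3/2},\quad J_N=\binom{2N}N-2 .
\end{equation}
The first sums are $2+2\sqrt2$, $2+6\sqrt3$, $18+6\sqrt6$, and so on. To within one unit in the last place, the values are
\begin{center}\small
\begin{tabular}{c|cccccccc}
$N$&2&3&4&5&6&7&8&9\\\hline
$\Sigma_N$&4.828427&12.392305&32.696938&87.606233&237.02610&645.63428&1767.3723&4856.4384\\
$10^6\tau_N^*$&42893&44658&46792&48643&50072&51140&51944&52564
\end{tabular}
\end{center}
This settles the second differences for $3\le N\le8$.

Let now $N\ge9$, and use the notation of Sec.~\ref{sec41} with $u=1$. Then $P_1=\frac5{18}$, $P(1)=1$, $Q_2=\frac{35}{4608}$ and $Q(1)=1-1/\sqrt2$. Positivity of the coefficients gives, on $[0,1]$,
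\begin{equation}\label{PQ}
\tfrac23+\tfrac5{18}y\le P\le\tfrac23+\tfrac13y,\qquad
0\le Q-\tfrac14-\tfrac5{192}y-\tfrac{35}{4608}y^2\le0.0093\,y^3 .
\end{equation}
The cases $j=5$ and $j=7$ of (\ref{stein}), simplified by means of the lower ones, are
\begin{align*}
\mu_2&=5\epsilon\,\nu[yP]-\tfrac{20}3\epsilon^2\mu_1+\tfrac83\epsilon^4,\\
\mu_3&=7\epsilon\,\nu[y^2P]-14\epsilon^2\mu_2+\tfrac{56}3\epsilon^4\mu_1-\tfrac{32}3\epsilon^6 .
\end{align*}
Inserting (\ref{PQ}) in (\ref{basic}), we find $\mu_1\le2\epsilon$ and $(1-\frac56\epsilon)\mu_1\ge2\epsilon(1-\epsilon)$, whence $\mu_1\ge2\epsilon(1-\frac15\epsilon)$. The identity for $\mu_2$ then gives
\[
(1-\tfrac53\epsilon)\mu_2\le\tfrac{20}3\epsilon^2(1-2\epsilon+\tfrac25\epsilon^2),\qquad
(1-\tfrac{25}{18}\epsilon)\mu_2\ge\tfrac{20}3\epsilon^2(1-\tfrac{11}5\epsilon).
\]
For $\epsilon\le\frac19$ these imply $\frac{20}3\epsilon^2(1-\epsilon)\le\mu_2\le\frac{20}3\epsilon^2$. In turn, $(1-\frac73\epsilon)\mu_3\le\frac{280}9\epsilon^3(1-3\epsilon+\frac65\epsilon^2)$, so that $\mu_3\le\frac{280}9\epsilon^3$.

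Put $\delta_N=\sqrt{1-\epsilon/2}-r$. We have
\[
\sqrt{1-\epsilon/2}=1-\frac\epsilon4-\frac{\epsilon^2}{32}-\frac{\epsilon^3}{128}-\vartheta\epsilon^4,\qquad 0\le\vartheta\le0.003 .
\]
Combining this with $r=1-\epsilon\nu[Q]$, (\ref{PQ}) and the moment bounds, we obtain
\begin{equation}\label{delta}
0.032\,\epsilon^3-0.054\,\epsilon^4\le\delta_N-\frac{\epsilon^2}{48}\le0.043\,\epsilon^3+0.29\,\epsilon^4 .
\end{equation}
Let $\eta=1/(N+1)\le\frac1{10}$. Then $\epsilon^2\ge\eta^2+2\eta^3+3\eta^4$, $\epsilon^3\ge\eta^3+3\eta^4$ and $\epsilon^4\le1.6\,\eta^4$, so (\ref{delta}) yields
\[
\delta_N-\delta_{N+1}\ge0.03\,\eta^3-0.22\,\eta^4\ge0.008\,\eta^3 .
\]
By (\ref{ratio}), the numbers $\theta_N=\sqrt{\beta_N/\beta_{N-1}}=1-\delta_N/\sqrt{1-\epsilon/2}$ lie in $(0,1)$ and satisfy $\theta_{N+1}-\theta_N\ge\delta_N-\delta_{N+1}$. Since $\beta_N>0.94$ by Theorem \ref{thm:family},
\[
-\Delta^2\sigma_N^*\ge2\sqrt{\beta_{N-1}\beta_{N+1}}-2\beta_N=2\beta_N\Big(\frac{\theta_{N+1}}{\theta_N}-1\Big)\ge0.015\,\eta^3 .
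\]
It remains to include the term $2\sigma_N^*/J_N$ of (\ref{tau}). We have $2\sigma_N^*<0.115$, $J_{n+1}\ge3J_n$ and $J_8=12868$. Its second difference is therefore at most $0.13/J_{N-1}<0.011\,\eta^3$, and $\Delta^2\tau_N^*<0$.

Being positive and concave from $N=3$ onwards, $\tau_N^*$ is nondecreasing there. The table then shows that $\tau_N^*>0.0428$ and $\tau_{N+1}^*-\tau_N^*<0.0022$ for all $N\ge2$, which gives the last assertion.
\end{proof}

Let $S^*(\bar n)$ be the entropy of the quadratic coherent state with mean photon number $\bar n$. By Theorem \ref{thm:family}, it increases from $0$ to $S_\infty$. We can now establish our main result.

\begin{theorem}\label{thm:main}
Consider a coherent state with mean photon number $\bar n>0$, for a spectrum which is not proportional to $n^2$.
\begin{enumerate}
\item[(a)] If $e_n/n$ is nondecreasing and $e_n/n^2$ is nonincreasing, then $S<S^*(\bar n)<1-2\sqrt2/3$.
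\item[(b)] If $e_n/n^2$ is nondecreasing, then $S>S^*(\bar n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p_n^*=p_0^*\zeta^n/n!^2$ be the quadratic distribution with mean $\bar n$, and put $F(p)=\sum_{j,k\ge1}\tau_{j+k}^*p_jp_k$. Then $F(p^*)=S^*(\bar n)$. By (\ref{sectors}) and Lemma \ref{lem:comp}, we have $S<F(p)$ in case (a) and $S>F(p)$ in case (b). It remains to compare $F(p)$ with $F(p^*)$.

Set $q_k=p_k+p_k^*$, $\Phi_0=0$, and $\Phi_j=\sum_{k\ge1}q_k\tau^*_{j+k}$ for $j\ge1$. By symmetry, $F(p)-F(p^*)=\sum_j(p_j-p_j^*)\Phi_j$. We insert $\Phi_j=j\Phi_1+\sum_{m\ge1}(j-m)_+\Delta^2\Phi_m$, where $\sum_m|\Delta^2\Phi_m|<\infty$ by Lemma \ref{lem:conc}. As the two distributions have equal mass and equal mean,
\begin{equation}\label{abel}
F(p)-F(p^*)=\sum_{m\ge1}T_m\,\Delta^2\Phi_m,\qquad
T_m=\sum_j(j-m)_+(p_j-p_j^*)=\sum_{j<m}(m-j)(p_j-p_j^*).
\end{equation}
Lemma \ref{lem:conc} gives
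\begin{equation}\label{Phi}
\Delta^2\Phi_1\le-0.04\,(q_1+q_2),\qquad\Delta^2\Phi_2\le0.0004\,q_1,\qquad\Delta^2\Phi_m\le0\quad(m\ge3).
\end{equation}

The sign of $T_m$ follows from the classical crossing argument for relative log-concavity \cite{Karlin,Whitt}. By (\ref{pn}), the ratio $L_n=p_n/p_n^*$ satisfies $L_n/L_{n-1}\propto n^2/e_n$. In case (a) it is log-convex and not constant, so $I=\{n:L_n<1\}$ is a nonempty interval. This interval is bounded and does not contain $0$, since a single sign change of $p-p^*$ would force unequal means. Subtract from $(j-m)_+$ its chord through the abscissae $\min I-\frac12$ and $\max I+\frac12$. This leaves $T_m$ unchanged and makes every term nonnegative, so $T_m\ge0$. In case (b), $L$ is log-concave, and the same argument for $\{n:L_n>1\}$ gives $T_m\le0$.

Only the term $m=2$ of (\ref{abel}) can now have the wrong sign. We claim that
\begin{equation}\label{T2}
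q_1|T_2|\le(2q_1+4q_2)\,|T_1| .
\end{equation}
Note that $T_1=p_0^*(L_0-1)$, $T_2=2T_1+\zeta p_0^*(L_1-1)$ and $\zeta p_1^*=4p_2^*$.

In case (a), put $\rho=L_1/L_0$. Log-convexity gives $\rho\le L_2/L_1$. It also gives $\rho\le1$, because $L_0\ge1$ and $I$ is nonempty. Hence $\rho\zeta q_1\le4q_2$ and $L_1-1\le\rho(L_0-1)$. Thus $T_2\le(2+\rho\zeta)T_1$, which proves (\ref{T2}).

In case (b), if $L_1\ge1$, then $|T_2|\le2|T_1|$. If $L_1<1$, then $L$ exceeds $1$ at a later point, and log-concavity forces $L_0\le L_1\le L_2$. Hence $|T_2|\le(2+\zeta)|T_1|$ and $\zeta q_1\le4q_2$, which again proves (\ref{T2}).

From (\ref{Phi}) and (\ref{T2}),
\[
\sum_{m\ge1}|T_m|\,\Delta^2\Phi_m\le(-0.04+0.0016)(q_1+q_2)\,|T_1|\le0 .
\]
Therefore $F(p)\le F(p^*)$ in case (a), and $F(p)\ge F(p^*)$ in case (b).
\end{proof}

Class (a) contains the spectra of Sec.~\ref{sec41}, the powers $n^\kappa$ with $1\le\kappa\le2$, and all their positive linear combinations. Class (b) contains $n^\kappa$ with $\kappa>2$. It also contains $n(n+\lambda)$ with $-1<\lambda<0$, so the conclusion of \cite{HDHE} requires a nonnegative linear term.

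\subsection{Squeezed states at small amplitude}\label{sec43}

For the harmonic oscillator, changing $z$ only displaces the two outputs. The entropy is then independent of $z$, with the familiar value
\begin{equation}\label{SHO}
S_{\rm osc}(\gamma)=1-\sqrt{1-|\gamma|^2},
\end{equation}
which is also the case $f=1$ of the calculation below. The reversal reported in \cite{Morse,HDHE} turns out to occur for every strictly increasing $f$.

\begin{theorem}\label{thm:small}
Let $0<|\gamma|<1$, and suppose that $f(2i-1)\le f(2i)$ for all $i\ge1$, strictly for some $i$. Then $S<S_{\rm osc}(\gamma)$ for all $z$ in a neighbourhood of $0$.
\end{theorem}

\begin{proof}
By continuity it suffices to take $z=0$. The odd coefficients then vanish, and (\ref{rec}) gives
\[
c_{2m}=c_0(-\gamma)^m\sqrt{\omega_m}\,h_m,\qquad \omega_m=\frac1{4^m}\binom{2m}m,\qquad h_m=\prod_{i=1}^m\frac{f(2i-1)}{f(2i)} .
\]
The sequence $h_m$ is nonincreasing and not constant. In (\ref{purity}) we use the identity $b_{2M}(2m)\,\omega_m\omega_{M-m}=\omega_Mb_M(m)^2$ and the bound $h_mh_{M-m}\ge h_M^2$. With $y=|\gamma|^2$, this gives
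\[
1-S=\frac{\sum_My^M\omega_M\big(\sum_mb_M(m)h_mh_{M-m}\big)^2}{\big(\sum_my^m\omega_mh_m^2\big)^2}
\ge\frac{\sum_my^m\omega_mh_m^4}{\big(\sum_my^m\omega_mh_m^2\big)^2}
>\frac1{\sum_my^m\omega_m}=\sqrt{1-y}.
\]
The strict step is the Cauchy--Schwarz inequality.
\end{proof}

Physically, the state at $z=0$ consists of photon pairs alone, and the deformation damps the $i$-th pair by the factor $f(2i-1)/f(2i)$.

\subsection{Squeezed states at large amplitude}\label{sec44}

At large amplitude the deformation acts instead as an additional squeezing. The rotation $e^{i\varphi a^\dagger a}$ maps $(z,\gamma)$ to $(e^{i\varphi}z,e^{2i\varphi}\gamma)$ and preserves $S$. Since $\alpha\mapsto\alpha+\gamma\overline\alpha$ is a bijection of $\mathbb C$, any pair with $z\ne0$ can be rotated to the form $z=(1+\gamma)\alpha$ with $\alpha>0$. For real $\gamma$ this simply means $z>0$.

\begin{theorem}\label{thm:large}
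Suppose that $n(e_{n+1}/e_n-1)\to\kappa\in(0,\infty)$. Fix $|\gamma|<1$ and let $z=(1+\gamma)\alpha$ with $\alpha\to+\infty$. Then, up to a phase, the norm distance from $|z,\gamma,f\rangle$ to a suitably displaced ordinary squeezed state with parameter
\[
\gamma_\kappa=\frac{\kappa-1+(\kappa+1)\gamma}{\kappa+1+(\kappa-1)\gamma}
\]
tends to zero. In particular,
\begin{equation}\label{limit}
\lim_{\alpha\to\infty}S=S_{\rm osc}(\gamma_\kappa)=1-\frac{2\sqrt{\kappa(1-|\gamma|^2)}}{|\kappa+1+(\kappa-1)\gamma|}.
\end{equation}
\end{theorem}

\begin{proof}
Define $m$ by $e_m\le\alpha^2<e_{m+1}$, and let $K$ denote constants independent of large $\alpha$. All sums below converge, because $e_n$ grows polynomially.

The vectors $X=(A-\alpha)\psi$ and $Y=(A^\dagger-\alpha)\psi$ satisfy $X=-\gamma Y$ and
\[
\|Y\|^2-\|X\|^2=G,\qquad G=\sum_n(e_{n+1}-e_n)|c_n|^2 .
\]
With $X_{-1}=0$, their components obey $X_{n-1}\pm Y_n=(\sqrt{e_n}\mp\alpha)(c_n\pm c_{n-1})$. The parallelogram law gives
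\[
\sum_n\Big[(\sqrt{e_n}-\alpha)^2|c_n+c_{n-1}|^2+(\sqrt{e_n}+\alpha)^2|c_n-c_{n-1}|^2\Big]=2\,\frac{1+|\gamma|^2}{1-|\gamma|^2}\,G .
\]
Hence both $W=\sum(\sqrt{e_n}-\alpha)^2|c_n|^2$ and $\alpha^2\sum|c_n-c_{n-1}|^2$ are at most $KG$.

For $n\ge m/2$ we have $e_{n+1}-e_n\le Ke_n/m\le K[\alpha^2+(\sqrt{e_n}-\alpha)^2]/m$. For $n<m/2$ we have, uniformly, $e_n\le(2^{-\kappa}+o(1))\alpha^2$ and $e_{n+1}-e_n=o(\alpha^2)$. Thus $G\le K\alpha^2/m+o(1)W$. Absorbing the last term, we obtain
\begin{equation}\label{apriori}
\sum_nm\Big(\frac{\sqrt{e_n}}\alpha-1\Big)^2|c_n|^2\le K,\qquad m\sum_n|c_n-c_{n-1}|^2\le K .
\end{equation}

Put $\phi_\alpha(y)=m^{1/4}c_n$ with $n=m+\lfloor y\sqrt m\rfloor$, and $c_n=0$ for $n<0$. This is a unit vector of $L^2(\mathbb R)$. By hypothesis, $\sqrt m(\sqrt{e_n}/\alpha-1)\to\kappa y/2$ locally uniformly in $y$. As $e_n$ is monotone, the first bound in (\ref{apriori}) gives $\limsup_\alpha\int_{|y|>R}|\phi_\alpha|^2\le K/R^2$. By the second, the piecewise linear interpolants of $\phi_\alpha$ are bounded in $H^1(\mathbb R)$ and differ from $\phi_\alpha$ by $O(m^{-1/2})$ in $L^2$. By Rellich's theorem, every sequence $\alpha\to\infty$ has a subsequence along which $\phi_\alpha$ converges in $L^2$ to a unit vector $\phi$.

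The recurrence (\ref{rec}) can be written as
\[
(\sqrt{e_{n+1}}-\alpha)c_{n+1}+\gamma(\sqrt{e_n}-\alpha)c_{n-1}+\alpha(c_{n+1}-c_n)-\gamma\alpha(c_n-c_{n-1})=0 .
\]
We multiply by $m^{3/4}/\alpha$ and pass to the limit in the sense of distributions. This gives $(1+\gamma)\kappa y\phi/2+(1-\gamma)\phi'=0$. Up to a phase, $\phi$ is therefore the normalised multiple of
\[
e^{-\Omega y^2/4},\qquad\Omega=\kappa\,\frac{1+\gamma}{1-\gamma}=\frac{1+\gamma_\kappa}{1-\gamma_\kappa}.
\]
Here $\mathrm{Re}\,\Omega>0$, so $|\gamma_\kappa|<1$. Now apply the same argument to the harmonic oscillator, with squeezing $\gamma_\kappa$ and with $\sqrt m$ in place of $\alpha$. It has the same $m$ and the same $\Omega$, hence the same limit. This proves the first assertion, and (\ref{limit}) follows because $S$ is Lipschitz continuous on unit vectors.
\end{proof}

Since the approximation holds in norm, the output Schmidt coefficients also converge to those of the Gaussian state, for any angle of the beam splitter. For coherent states the limit (\ref{limit}) is $1-2\sqrt\kappa/(1+\kappa)$. At $\kappa=2$ it equals $S_\infty$, and $\Omega=2$ agrees with the known limit $1/2$ of the Fano factor of Barut--Girardello states, whose photon statistics are studied in \cite{Brif}. The limit tends to $1$ as $\kappa\to\infty$. It also exceeds $S_\infty$ for $\kappa<1/2$, so the condition on $e_n/n$ in Theorem \ref{thm:main}(a) cannot simply be dropped.

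For the squeezed states of $e_n=Bn(n+\lambda)$ with $\lambda\ge0$, the limit is
\[
1-\frac{2\sqrt2}{|3+\gamma|}\sqrt{1-|\gamma|^2}.
\]
It exceeds (\ref{SHO}) exactly when $|3+\gamma|>2\sqrt2$. Together with Theorem \ref{thm:small}, this shows that for every $0<\gamma<1$ the entropy, as a function of $z>0$, starts below that of the oscillator and ends above it. This is the crossing in Fig.~3 of \cite{HDHE}. The sign of $\gamma$ matters: at $\gamma=-1/3$ the two squeezings cancel, and the entropy tends to zero.

\section{Conclusions}\label{sec5}

At every mean photon number, the quadratic coherent state is the most entangling one among spectra that grow between linearly and quadratically, in the sense of Theorem \ref{thm:main}. It is the least entangling one among those that grow at least quadratically. The linear plus quadratic models are strictly ordered at every nonzero amplitude, and their coherent states all share the sharp bound $1-2\sqrt2/3$. For squeezed states with $0<\gamma<1$, these deformations lower the entanglement at small $z$ and raise it at large positive $z$.

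Our results at finite amplitude concern the linear entropy at a balanced beam splitter. We do not know whether Theorem \ref{thm:main} holds for the von Neumann entropy. We have also not ordered the squeezed states at intermediate amplitude, nor shown that the crossing found above is unique.

\begin{thebibliography}{99}
\bibitem{Schrodinger} E. Schr\"odinger, Naturwissenschaften \textbf{14}, 664 (1926).
\bibitem{Glauber} R. J. Glauber, Phys. Rev. \textbf{131}, 2766 (1963).
\bibitem{Sudarshan} E. C. G. Sudarshan, Phys. Rev. Lett. \textbf{10}, 277 (1963).
\bibitem{Kim} M. S. Kim, W. Son, V. Bu\v{z}ek and P. L. Knight, Phys. Rev. A \textbf{65}, 032323 (2002).
\bibitem{Asboth} J. K. Asb\'oth, J. Calsamiglia and H. Ritsch, Phys. Rev. Lett. \textbf{94}, 173602 (2005).
\bibitem{Lupu} N. Lupu-Gladstein, A. Hertz, K. Heshami and A. Z. Goldberg, Entanglement, loss, and quantumness: When balanced beam splitters are best, arXiv:2411.03423.
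\bibitem{Filho} R. L. de Matos Filho and W. Vogel, Phys. Rev. A \textbf{54}, 4560 (1996).
\bibitem{Manko} V. I. Man'ko, G. Marmo, E. C. G. Sudarshan and F. Zaccaria, Phys. Scr. \textbf{55}, 528 (1997).
\bibitem{Markham} D. Markham and V. Vedral, Classicality of spin-coherent states via entanglement and distinguishability, arXiv:quant-ph/0208179.
\bibitem{Gerry} C. C. Gerry and A. Benmoussa, Phys. Rev. A \textbf{71}, 062319 (2005).
\bibitem{Morse} A. Hertz, V. Hussin and H. Eleuch, Beam splitter and entanglement created with the squeezed coherent states of the Morse potential, arXiv:1305.2100.
\bibitem{DeyHussin} S. Dey and V. Hussin, Entangled squeezed states in noncommutative spaces with minimal length uncertainty relations, arXiv:1505.04801.
\bibitem{HDHE} A. Hertz, S. Dey, V. Hussin and H. Eleuch, Higher order nonclassicality from nonlinear coherent states for models with quadratic spectrum, arXiv:1606.00107.
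\bibitem{Fernandez} D. J. Fern\'andez, V. Hussin and V. S. Morales-Salgado, Coherent states for the supersymmetric partners of the truncated oscillator, arXiv:1708.08010.
\bibitem{Hoffmann} S. E. Hoffmann, V. Hussin, I. Marquette and Y.-Z. Zhang, Coherent states for ladder operators of general order related to exceptional orthogonal polynomials, arXiv:1803.01318.
\bibitem{Barut} A. O. Barut and L. Girardello, Commun. Math. Phys. \textbf{21}, 41 (1971).
\bibitem{Brif} C. Brif, Quantum Semiclass. Opt. \textbf{7}, 803 (1995).
\bibitem{Stein} C. Stein, \emph{Approximate Computation of Expectations}, Institute of Mathematical Statistics (1986).
\bibitem{Karlin} S. Karlin and A. Novikoff, Pacific J. Math. \textbf{13}, 1251 (1963).
\bibitem{Whitt} W. Whitt, J. Appl. Probab. \textbf{22}, 619 (1985).
\end{thebibliography}

\end{document}
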